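# A short proof of Hill's theorem on equivariant chromatic localizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill gave a condition under which the chromatic localizations associated to a thick ideal of finite $G$-spectra preserve algebras over an $N_\infty$ operad. We prove his theorem by writing down an equivalent operad that acts tautologically on the localization. The proof uses neither the Hill–Hopkins preservation theorem nor the Balmer–Sanders classification. We also show that Hill's condition is necessary.

## 1. Introduction

Let $G$ be a finite group and $\mathcal O$ an $N_\infty$ operad [BH]. An action of $H\le G$ on $T=\{1,\dots,n\}$ has a graph $\Gamma_T\le G\times\Sigma_n$. The $H$-set $T$ is *admissible* if $\mathcal O(n)^{\Gamma_T}\neq\emptyset$.

A localization $L$ of genuine $G$-spectra *preserves $\mathcal O$-algebras* if, for every $\mathcal O$-algebra $R$, the map $R\to LR$ underlies a morphism in the homotopy category of $\mathcal O$-algebras. For cofibrant $R$ it is then represented by an actual algebra map, as in [Wh, GW].

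Let $\mathcal X$ be a thick tensor ideal of finite $G$-spectra, called a thick subcategory in [Hi]. Let $k$ range over the Morava $K$-theories $K(n,p)$, for all primes $p$ and $0\le n<\infty$. (Allowing $K(\infty,p)=H\mathbb F_p$ changes none of the proofs.) Put
$$V_H=\{\,k : k\wedge\Phi^HF\simeq 0\text{ for all }F\in\mathcal X\,\}.$$
In Hill's notation, $K(m-1,p)\in V_H$ means that the prime $\mathscr P(H,m,p)$ lies in the vanishing locus of $\mathcal X$. The two localizations nullifying $\mathcal X$ are the analogues of $L_n^f$ and $L_n$:

* The *finite localization* $L^f_{\mathcal X}$ has as acyclics the localizing subcategory $\operatorname{Loc}(\mathcal X)$ generated by $\mathcal X$.
* The *Bousfield localization* $L_{\mathcal X}$ has as acyclics those $Z$ with $k\wedge\Phi^HZ\simeq0$ for all $H$ and all $k\in V_H$.

**Theorem A** (Hill [Hi, Theorem 4.8]). *Suppose that for every admissible $H/K$, every $J\le H$ and every $k\in V_J$, there is $h\in H$ with $k\in V_{K^h\cap J}$. Then $L_{\mathcal X}$ and $L^f_{\mathcal X}$ preserve $\mathcal O$-algebras.*

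We need only the case $J=H$ of the hypothesis:
$$V_H\subseteq V_K\quad\text{whenever }H/K\text{ is admissible.}\tag{$*$}$$

### The known proof

Hill first shows that $\mathcal X$ is closed under admissible norms. For this he uses the Balmer–Sanders classification of thick ideals [BS], which rests on the Hopkins–Smith theorem, together with the Hill–Hopkins–Ravenel diagonal and the Künneth theorem. He then applies the Hill–Hopkins theorem [HH] that a localization whose acyclics are closed under admissible norms preserves $\mathcal O$-algebras. White [Wh] and Gutiérrez–White [GW] prove versions of that theorem by transferring localized model structures to algebras.

Norms are not exact. This route therefore also needs an analysis of the norm of a cofibre sequence, to pass from finite acyclics to all acyclics and from acyclics to local equivalences. The most recent treatment I know, by Hilman–Juran–Stewart [HJS], likewise combines a criterion on acyclic objects with Hill's lemma.

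### What is new

The contribution is a direct proof that uses no equivariant classification, no prior preservation theorem and no localization of a category of algebras. It never takes the norm of a cofibre sequence. For each algebra, it takes norms of just one map, the localization map.

Write $\langle M\rangle\le\langle N\rangle$ if every $N$-acyclic spectrum is $M$-acyclic. We prove the following in §3 and deduce Theorem A in §4.

**Theorem B.** *Let $E$ be a $G$-spectrum with $\langle\Phi^HE\rangle\le\langle\Phi^KE\rangle$ whenever $H/K$ is admissible. Then $L_E$ preserves $\mathcal O$-algebras.*

The operad in the proof adapts the endomorphism-operad argument of Berger–Moerdijk [BM] and Casacuberta–Gutiérrez–Moerdijk–Vogt [CGMV]. Testing Bousfield classes on geometric fixed points is an idea from [Hi], developed further in [Ca].

Beyond standard foundations, the only input is the nonequivariant thick subcategory theorem. Section 5, which is not needed for Theorem A, proves the converse and shows that this input cannot be avoided.

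## 2. Foundations

We use orthogonal spectra with $G$-action and the stable model structure whose cells are $G_+\wedge_HF_V(S^{d-1}_+\to D^d_+)$, for $V$ an $H$-representation [DHLPS, §1.2]. It is topological and monoidal, the sphere $S$ is cofibrant, and restriction and induction are left Quillen. We write $\operatorname{Map}(X,Y)$ for the $G$-space of all maps, and $i_*$ for the functor giving a spectrum the trivial action.

Hill identifies weakly equivalent $N_\infty$ operads. As usual, we take the spaces $\mathcal O(n)$ to have equivariant CW homotopy type and the operad unit to be nondegenerate. Applying $|\mathrm{Sing}(-)|$ always achieves this.

We use the following standard facts.

**(F1) Geometric fixed points** [HHR, §2.5]. The functors $\Phi^H$ are symmetric monoidal, preserve homotopy colimits and finite objects, and jointly detect equivalences. For a based $H$-CW complex $A$, we have $\Phi^HF_VA\simeq F_{V^H}A^H$. Also $\Phi^Hi_*\simeq\mathrm{id}$.

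**(F2) Norms are homotopical** [HHR, Appendices A and B]. The norm $N_K^H$ preserves sequential colimits and cofibrant objects. It preserves cofibrations and weak equivalences between cofibrant objects.

This is stated in [HHR] for positive cells, those with $V^H\neq0$. The argument for cofibrations, that an indexed product of cells is a cell complex, does not use positivity. For a weak equivalence $f$, apply the positive case to $F_{\mathbb R}S^1\wedge f$. Its norm is $F_WS^W\wedge N_K^Hf\simeq N_K^Hf$, where $W=\mathbb R[H/K]$.

**(F3) Change of operads** [BH, Theorem A.3]. Restriction along a weak equivalence of $N_\infty$ operads is an equivalence on homotopy categories of algebras. It does not change underlying $G$-spectra.

**(F4) Finite localizations are smashing** [HPS, Theorem 3.3.3]. That is, $L^f_{\mathcal X}Z\simeq L^f_{\mathcal X}S\wedge Z$.

Admissible sets are closed under restriction to subgroups. They are also closed under passage to invariant subsets: insert a point of $\mathcal O(0)^G$ into the other inputs. Since $\Sigma_n$ acts freely on $\mathcal O(n)$, every subgroup of $G\times\Sigma_n$ with a fixed point is $\Gamma_T$ for some admissible $T$.

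For an $H$-set $T$ with $n$ elements, let $X^{\wedge T}$ denote $X^{\wedge n}$ with $H$ acting through $\Gamma_T$. The next lemma and its proof are due to Hill–Hopkins–Ravenel [HHR, §2.5.4]. We include the proof for completeness.

**Lemma.** *If $T=\coprod_iJ/K_i$ is a finite $J$-set, then $\Phi^J(X^{\wedge T})\simeq\bigwedge_i\Phi^{K_i}X$, naturally in cofibrant $J$-spectra $X$.*

*Proof.* Since $X^{\wedge T}\cong\bigwedge_iN_{K_i}^JX$, it suffices to show that $\Phi^KX\simeq\Phi^JN_K^JX$, naturally in cofibrant $K$-spectra. Use the model $(\Phi^KX)_n=X(n\rho_K)^K$, where $\rho_K$ is the regular representation [Sch, §7]. Since $\operatorname{Ind}_K^J\rho_K=\rho_J$, the diagonal of spaces gives maps
$$X(n\rho_K)^K\cong\big(N_K^J(X(n\rho_K))\big)^J\longrightarrow (N_K^JX)(n\rho_J)^J .$$
These form a natural map $\Delta\colon\Phi^KX\to\Phi^JN_K^JX$.

Suppose $X=F_{n\rho_K}A$ for a based $K$-CW complex $A$. Then $N_K^JX=F_{n\rho_J}N_K^JA$, and $\Delta$ is the $n$-fold desuspension of the homeomorphism $A^K\cong(N_K^JA)^J$. Every $K$-spectrum is a sequential homotopy colimit of such spectra, by its canonical presentation $X\simeq\operatorname{hocolim}_nS^{-n\rho_K}\wedge X(n\rho_K)$. Both sides of $\Delta$ preserve sequential homotopy colimits by (F1) and (F2). ∎

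## 3. Proof of Theorem B

Let $R$ be an $\mathcal O$-algebra, with action $\theta\colon\mathcal O(n)\to\operatorname{Map}(R^{\wedge n},R)$. Choose maps of $G$-spectra
$$R\xleftarrow{\ q\ }X\xrightarrow{\ \eta\ }Y$$
as follows. The map $q$ is an acyclic fibration with $X$ cofibrant. The map $\eta$ is a cofibration and an $E$-equivalence, with $Y$ fibrant and $E$-local. Thus $\eta q^{-1}$ is the localization map of $R$.

**Step 1. For every admissible $H$-set $T$, the map $G_+\wedge_H\eta^{\wedge T}$ is an $E$-equivalence.**

Let $J\le H$ and write $T=\coprod_iJ/K_i$ as a $J$-set. Each $\Phi^{K_i}\eta$ is a $\Phi^{K_i}E$-equivalence. Since $J/K_i$ is admissible, it is also a $\Phi^JE$-equivalence. Hence
$$\Phi^J(E\wedge\eta^{\wedge T})\simeq\Phi^JE\wedge\bigwedge_i\Phi^{K_i}\eta$$
is an equivalence. This holds for all $J\le H$, so $E\wedge\eta^{\wedge T}$ is an equivalence of $H$-spectra. Inducing up shows that $E\wedge(G_+\wedge_H\eta^{\wedge T})$ is an equivalence.

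**Step 2. An operad equivalent to $\mathcal O$ acts on the whole zigzag.**

Let $\mathcal P(n)$ be the space of triples
$$(o,\alpha,\beta)\in\mathcal O(n)\times\operatorname{Map}(X^{\wedge n},X)\times\operatorname{Map}(Y^{\wedge n},Y)$$
satisfying
$$q\,\alpha=\theta(o)\,q^{\wedge n},\qquad \beta\,\eta^{\wedge n}=\eta\,\alpha .$$
These equations hold for the identity triple. They are preserved by operadic composition and by $G\times\Sigma_n$. So $\mathcal P$ is a $G$-operad. By construction it acts on $R$, $X$ and $Y$, and both $q$ and $\eta$ are maps of $\mathcal P$-algebras.

We claim that the projection $\mathcal P(n)^\Gamma\to\mathcal O(n)^\Gamma$ is a weak equivalence for every $\Gamma\le G\times\Sigma_n$. If the target is empty, so is the source. Otherwise $\Gamma=\Gamma_T$ for an admissible $H$-set $T$. For any $G$-spectra $W$ and $Z$ we have
$$\operatorname{Map}(W^{\wedge n},Z)^{\Gamma_T}=\operatorname{Map}(G_+\wedge_HW^{\wedge T},Z)^G.$$
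Factor the projection by forgetting first $\beta$ and then $\alpha$. The two factors are pullbacks of
$$\operatorname{Map}(G_+\wedge_HY^{\wedge T},Y)^G\longrightarrow\operatorname{Map}(G_+\wedge_HX^{\wedge T},Y)^G\tag{1}$$
and
$$\operatorname{Map}(G_+\wedge_HX^{\wedge T},X)^G\longrightarrow\operatorname{Map}(G_+\wedge_HX^{\wedge T},R)^G.\tag{2}$$

By (F2), $G_+\wedge_H\eta^{\wedge T}$ is a cofibration between cofibrant objects. By Step 1 it is an $E$-equivalence. Since $Y$ is fibrant and $E$-local, (1) is an acyclic Serre fibration. So is (2), because $q$ is an acyclic fibration and $G_+\wedge_HX^{\wedge T}$ is cofibrant. Acyclic Serre fibrations are stable under pullback, which proves the claim.

Thus $|\mathrm{Sing}\,\mathcal P|\to\mathcal O$ is a weak equivalence of $N_\infty$ operads, and $R\leftarrow X\to Y$ is a zigzag of algebras over its source. The action on $R$ is the restriction of the given one. By (F3), $\eta q^{-1}$ underlies a morphism out of $R$ in the homotopy category of $\mathcal O$-algebras. ∎

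## 4. Proof of Theorem A

Assume $(*)$. We write each localization as $L_E$ and check the hypothesis of Theorem B.

**The Bousfield localization.** Let $B_H$ be a based $H$-CW complex with $B_H^H=S^0$ and with contractible fixed points for all proper subgroups. The infinite smash power of the reduced regular representation sphere is an example. Put
$$E=\bigvee_{H\le G}\ \bigvee_{k\in V_H}(G_+\wedge_HB_H)\wedge i_*k .$$
The space $(G_+\wedge_HB_H)^J$ is a nonempty wedge of copies of $S^0$ if $J$ is conjugate to $H$, and is contractible otherwise. Since $V_H$ depends only on the conjugacy class of $H$, we get
$$\langle\Phi^JE\rangle=\Big\langle\bigvee_{k\in V_J}k\Big\rangle .$$
So $L_E=L_{\mathcal X}$, and $(*)$ gives the hypothesis of Theorem B.

**The finite localization.** We use the thick subcategory theorem [HS, Theorem 7] in the following form.

> Fix a prime $p$. Let $U$ be a finite spectrum and $\mathcal S$ a set of finite spectra. If every $K(n,p)$ that annihilates all of $\mathcal S$ also annihilates $U$, then $U_{(p)}$ lies in the thick subcategory generated by the $p$-localizations of the members of $\mathcal S$.

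Put $E=L^f_{\mathcal X}S$, so there is a cofibre sequence $C\to S\to E$ with $C\in\operatorname{Loc}(\mathcal X)$. By (F4), $L^f_{\mathcal X}=L_E$ and $E$ annihilates $\mathcal X$. Hence $\Phi^HE$ annihilates $\Phi^H\mathcal X$.

Let $H/K$ be admissible and $F\in\mathcal X$. By $(*)$, the thick subcategory theorem applies at every prime to $U=\Phi^KF$ and $\mathcal S=\Phi^H\mathcal X$. So $\Phi^HE\wedge\Phi^KF$ vanishes at every prime, and is therefore zero. Since $C\in\operatorname{Loc}(\mathcal X)$, it follows that $\Phi^HE\wedge\Phi^KC\simeq0$. Thus
$$\Phi^HE\simeq\Phi^HE\wedge\Phi^KE .$$
This gives $\langle\Phi^HE\rangle\le\langle\Phi^KE\rangle$, and Theorem B applies. ∎

## 5. Complements

Hill's other general theorem follows at once.

**Corollary** (Hill). *For any nonequivariant spectrum $M$, both $L_{i_*M}$ and the associated finite localization preserve $\mathcal O$-algebras, for every $\mathcal O$.*

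*Proof.* We have $\Phi^Hi_*M\simeq M$ for all $H$, so Theorem B applies to $L_{i_*M}$. Let $\mathcal X$ consist of the finite $i_*M$-acyclic $G$-spectra. For every $H$, the class $\Phi^H\mathcal X$ consists exactly of the finite $M$-acyclic spectra. So $V_H$ is independent of $H$, and Theorem A applies. ∎

When all sets are admissible, $\mathcal O$-algebras model commutative ring $G$-spectra [BH, Appendix A], so these are preserved as well.

The converse of Theorem A uses the familiar obstruction that the unit of an algebra factors through its norms (compare [HH]). I claim no priority for it.

**Proposition.** *The following are equivalent:*

1. *the hypothesis of Theorem A;*
2. *condition $(*)$;*
3. *$L_{\mathcal X}$ preserves $\mathcal O$-algebras;*
4. *$L^f_{\mathcal X}$ preserves $\mathcal O$-algebras.*

*Proof.* We have shown that 1 implies 2, and that 2 implies 3 and 4. If $H/K$ is admissible and $J\le H$, then its $J$-orbit $J/(K\cap J)$ is admissible. So 2 implies 1, with $h=1$.

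Suppose one of the two localizations, $L$, preserves $\mathcal O$-algebras. Fix $u\in\mathcal O(0)^G$. Algebra maps preserve units, so $A=LS$ has an algebra structure whose unit $\iota=\theta(u)\colon S\to A$ is the localization map.

Let $T=H/K$ be admissible and choose $o\in\mathcal O(n)^{\Gamma_T}$. The points $o(u,\dots,u)$ and $u$ lie in the connected space $\mathcal O(0)^H$. So $\iota$ is $H$-homotopic to $\theta(o)\circ\iota^{\wedge T}$. Lifting $\iota$ to a cofibrant replacement of $A$ and applying the Lemma shows that
$$\Phi^H\iota\colon S\to\Phi^HA\quad\text{factors through }\Phi^KA.\tag{3}$$

Let $k\in V_H$. For either localization, $k\wedge\Phi^H(-)$ kills the acyclics, so $k\wedge\Phi^H\iota$ is an equivalence. By (3), $k\wedge\Phi^KA\not\simeq0$.

For $F\in\mathcal X$, the spectrum $F\wedge A$ is acyclic. It is also local, because $F$ is dualizable. So it vanishes, and $\Phi^KF\wedge\Phi^KA\simeq0$. The Künneth theorem for $k$ now gives $k\wedge\Phi^KF\simeq0$. Hence $k\in V_K$, which proves 2. ∎

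**Remark (the Hopkins–Smith input is unavoidable).** Theorem A itself implies that finite $p$-torsion spectra $U$ and $W$ of the same type generate the same thick subcategory.

To see this, take $G=C_\ell$ for a prime $\ell\ne p$, with all sets admissible. Let $W'$ be the summand of $i_*W$ split off by the Burnside ring idempotent $1-[G]/\ell$. Then $\Phi^eW'\simeq0$ and $\Phi^GW'\simeq W$. Let $\mathcal X$ be generated by $G_+\wedge U$ and $W'$.

Here $V_e=V_G$, so Theorem A applies to $A=L^f_{\mathcal X}S$. Since $U\wedge\Phi^eA\simeq0$, (3) shows that $U\to U\wedge\Phi^GA$ is null. So $U$ is a retract of the fibre of this map, which lies in $\operatorname{Loc}(W)$. Being compact, $U$ lies in the thick subcategory generated by $W$. The same holds with $U$ and $W$ exchanged.
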